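\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Exact Double Robustness in Conformalized Survival Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a lower prediction bound for right-censored survival times that is doubly robust in finite samples. Its coverage is at least $1-\alpha-\eps_T\eps_C$, where $\eps_T$ and $\eps_C$ are the errors of the fitted survival and censoring models. This bound has no sampling term and needs no positivity assumption, so the nominal level holds at every sample size if either model is correct. Under overlap, the coverage is also within a product of errors plus $O(1/n)$ of its target, and the calibration is asymptotically efficient. We prove that the constant one in front of the product is optimal, and that no informative method can achieve a product of the uniform errors of the two survival curves.
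\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

A {\em lower prediction bound} (LPB) is a time that a new individual will outlive with probability at least $1-\alpha$. When survival times are fully observed, conformal inference \citep{vovk} turns any fitted model into an LPB whose coverage is valid at every sample size and, in the absence of ties, exceeds its target by only $O(1/n)$. Censoring hides some of the outcomes needed for this calibration. Correcting for it requires a model, either of the censoring time or of the survival time.

Since one rarely knows which model to trust, it is desirable for an LPB to be {\em doubly robust}. Building on \citet{candes} and \citet{gui}, \citet{sesia} obtained such an LPB for right-censored data by imputing the latent censoring times. Their main results, Theorems 3.3 and 3.6, give asymptotic coverage if either the conditional $\alpha$-quantile of the survival time is estimated consistently, or the censoring weights are consistent and the imputation distribution has total variation error $o(1/n)$. Here $n$ is the calibration sample size.

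Later work used augmented inverse probability weighting to obtain quantitative guarantees \citep{farina,wang,mao}. Assuming that the true and fitted probabilities of remaining uncensored are bounded away from zero, these take the form
\begin{equation}\label{eq:known}
\text{coverage}\ \ge\ 1-\alpha-K\cdot(\text{survival error})\cdot(\text{censoring error})-O(n^{-1/2}).
\end{equation}
To our knowledge, this is the strongest doubly robust guarantee available. It does not certify the nominal level even if both models are correct, unless the target is first inflated by an amount of order $n^{-1/2}$.

\subsection{Main Challenges and Contributions}

Exact conformal guarantees rest on ranks, which require an estimate of coverage that is monotone in the threshold. Augmented estimates are not monotone. Weighting the uncensored individuals gives a monotone estimate, but these weights depend on the outcome, so a wrong censoring model biases it even when the survival model is correct.

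We instead calibrate with a modified weighted Kaplan--Meier curve, computed on the time scale of the fitted cumulative hazard. We prove three results about this method.

First, for every $n$ and without positivity,
\[
\text{coverage}\ \ge\ 1-\alpha-\eps_T\,\eps_C,
\]
where $\eps_T$ is an $L^2$ error of the fitted survival hazard and $\eps_C$ is a normalized $L^2$ error of the censoring weights (Theorem~\ref{thm:main}). The same argument gives the conclusion of \citet{sesia} without a rate condition (Corollary~\ref{cor:asym}).

Second, this validity does not come from conservativeness. Under overlap, the coverage error in either direction is at most a product of errors plus $O(1/n)$, and the calibration-conditional coverage has the efficient asymptotic variance (Theorem~\ref{thm:tight}).

Third, the bound is optimal, including its constant. Moreover, if both models are only known to be accurate in the uniform norm, the optimal deficit is of the order of the smaller error, not of the product (Theorem~\ref{thm:lower}).

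\subsection{Related Work}

The closest results are those in \eqref{eq:known}, which began with \citet{farina} and extend the covariate shift method of \citet{yang}; see also \citet{si}. A second line of work applies weighted conformal inference \citep{tibshirani} to the uncensored individuals \citep{yi,yangzhao}. It gives exact coverage for a known censoring distribution, with a penalty of first order in the censoring error otherwise. The bound of \citet{davidov} has a similar penalty. Our method combines the exactness of the second line with the product error of the first.

Several of our ingredients are known. Scores based on a fitted conditional distribution appear in \citet{chernozhukov}, and the Kaplan--Meier estimator with censoring weights in \citet{robinsf}. Our use of the largest weight is reminiscent of \citet{barber}. Under covariate shift, \citet{lou} bound the effect of wrong weights by a product that vanishes for pivotal scores. The new elements here are the update and stopping rules of Algorithm~\ref{alg}, and the identity \eqref{eq:step} that they satisfy.

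Our lower bounds use random-sign mixtures \citep{robins09} in the structure-agnostic framework of \citet{balakrishnan}. \citet{ying} explained why the remainder of a doubly robust estimator in continuous time calls for a total variation norm. Theorem~\ref{thm:lower}(ii) shows that this obstacle applies to all informative LPBs.

\section{Methods}

\subsection{Problem Setup and Assumptions}

Individual $i$ has covariates $X_i$, survival time $T_i\in(0,\infty)$ and censoring time $C_i\in(0,\infty]$. The calibration data are $\mathcal D=\{(X_i,\tilde T_i,E_i)\}_{i=1}^n$, with $\tilde T_i=T_i\wedge C_i$ and $E_i=\I[T_i\le C_i]$. We seek an LPB $\hat L(X_{n+1})$ for $T_{n+1}$.

\begin{assumption}\label{ass:model}
The triples $(X_i,T_i,C_i)$, for $i\le n+1$, are i.i.d., and $T$ is independent of $C$ given $X$.
\end{assumption}

A survival model and a censoring model are fitted on independent training data, on which we condition except in Corollary~\ref{cor:asym}. The survival model supplies a cumulative hazard $\hat H(\cdot\mid x)$, which we take to be a continuous increasing bijection of $[0,\infty)$. A step function can be interpolated and extended to have this form. The censoring model is arbitrary.

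\subsection{DR-CKM}

\subsubsection{Changing the Time Scale}

We call our method DR-CKM, for {\em Doubly Robust Conformal Kaplan--Meier}. It works with the scores
\[
U=\hat H(T\mid X),\qquad V=\hat H(C\mid X).
\]
The data reveal $U\wedge V$ and $E=\I[U\le V]$. Define
\[
S(s\mid x)=\P[U\ge s\mid X=x],\qquad \bar S(s)=\P[U\ge s],\qquad G(s\mid x)=\P[V\ge s\mid X=x].
\]
Let $\hat G$ be the value of $G$ under the fitted censoring model, and let $w(s,x)=1/\hat G(s\mid x)\in[1,\infty]$. The fitted $\alpha$-quantile $\hat q_\alpha(x)$ of $T$ has score $s_\alpha=-\log(1-\alpha)$.

If the censoring model is correct, the weights $w$ make the individuals at risk representative of all survivors. If the survival model is correct, $U$ has hazard one for every $x$, so it does not matter who is at risk. In both cases a weighted Kaplan--Meier curve estimates $\bar S$.

\subsubsection{Calibration}

Algorithm~\ref{alg} follows such a curve $Q$ until it is about to cross $1-\alpha$. It has two parameters: a cap $\bar s\in(0,\infty]$ on the score and a reference weight $W\in[1,\infty)$. Theorem~\ref{thm:main} holds for any choice of them. It is natural to take $\bar s$ somewhat above $s_\alpha$, and $W$ equal to an upper bound for $w$ on $[0,\bar s]$ if there is one.

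\begin{algorithm}[!htb]
\caption{DR-CKM}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Fitted models $\hat H,\hat G$; data $\mathcal D$; level $\alpha\in(0,1)$; covariates $X_{n+1}$; parameters $\bar s,W$.
\STATE Set $Q=1$. Individual $j\le n$ is {\em at risk} at $s$ if $U_j\wedge V_j\ge s$ and it has not been removed. Individual $n+1$ is always at risk.
\FOR{$s$ increasing from $0$ to $\bar s$}
\STATE Let $a_j=w(s,X_j)$ if $j$ is at risk and $a_j=0$ otherwise. Let $A=\sum_{j=1}^{n+1}a_j$ and $M=\max\{W,a_1,\dots,a_{n+1}\}$. Stop unless the following {\em check} passes:
\begin{equation}\label{eq:check}
M<\infty\quad\text{and}\quad Q\,(A-M)\ \ge\ (1-\alpha)(A+M-1).
\end{equation}
\STATE If an individual $j$ at risk has an observed event with $U_j=s$, update
\begin{equation}\label{eq:update}
Q\leftarrow Q\cdot\frac{A-M}{A-M+a_j},
\end{equation}
remove $j$, and return to line 3 with the same $s$. Take tied events in random order.
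\ENDFOR
\STATE Let $\tau$ be the infimum of the scores at which a check fails, or $\bar s$ if none fails.
\ENSURE $\hat L(X_{n+1})=\hat H^{-1}(\tau\mid X_{n+1})$.
\end{algorithmic}
\end{algorithm}

The usual weighted Kaplan--Meier factor is $(A-a_j)/A$. Replacing it by \eqref{eq:update} gives a favorable sign to the second-order term in our analysis. With no censoring, $\hat G\equiv1$, $W=1$ and $\bar s=\infty$, the threshold $\tau$ is the $\lfloor\alpha(n+1)\rfloor$-th smallest score, so DR-CKM reduces to split conformal prediction.

\section{Double Robustness}

\subsection{Double Robustness in Finite Samples}

We measure the two models through two ratios. Let $r(s,x)=G(s\mid x)/\hat G(s\mid x)$, with $r=1$ where $\hat G=0$. If $U\mid X$ has a density, let $\lambda(s,x)$ be its hazard, which is the ratio of the true to the fitted hazard of $T$. Each ratio equals one when the corresponding model is correct.

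Let $\E_s$ and $\Var_s$ refer to independent draws $X,X'$ from the law of $X$ given $U\ge s$. Put $\bar r(s)=\E_s[G(s\mid X)\min\{w(s,X),W\}]$, which equals $\E_s[r(s,X)]$ when $w\le W$. Define
\[
\eps_T^2=\int_0^{\bar s}\Var_s[\lambda(s,X)]\,\bar S(s)\,ds,\qquad
\eps_C^2=\int_0^{\bar s}\frac{\Var_s[r(s,X)]}{\bar r(s)^2}\,\bar S(s)\,ds,
\]
with the conventions $0/0=0\cdot\infty=0$. A similar normalization of the weights appears in \citet{gui}. These quantities are bounded by ordinary $L^2$ errors. With $\|f\|^2=\E\int_0^{U\wedge\bar s}f(s,X)^2ds$, we always have $\eps_T\le\|\lambda-1\|$. If $G,\hat G\ge\gamma$ on $[0,\bar s]$ and $W\ge1/\gamma$, then also $\eps_C\le\gamma^{-2}\|\hat G-G\|$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:model}, the following hold for every $n\ge1$ and all $\alpha,\bar s,W,\hat H,\hat G$.
\begin{enumerate}[label=(\roman*)]
\item If $U\mid X$ has a density, then
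\[
\P[T_{n+1}\ge\hat L(X_{n+1})]\ \ge\ 1-\alpha-\Delta\ \ge\ 1-\alpha-\eps_T\,\eps_C,
\]
where
\[
\Delta=\int_0^{\bar s}\frac{\bar S(s)}{2\bar r(s)}\,\E_s\Big[\big\{(r(s,X')-r(s,X))(\lambda(s,X)-\lambda(s,X'))\big\}_+\Big]ds.
\]
\item For any law of $T\mid X$, the coverage is at least $1-\alpha$ if $r(s,x)$ does not depend on $x$.
\item For any law of $T\mid X$, if $\hat G\ge\gamma>0$ on $[0,\bar s]$, the coverage is at least
\[
1-\alpha-2\gamma^{-2}\,\E\sup_{s\le\bar s}|\hat G(s\mid X)-G(s\mid X)|.
\]
\end{enumerate}
In particular, the coverage is at least $1-\alpha$ whenever either fitted model is correct.
\end{theorem}

The formula for $\Delta$ shows that coverage can be lost only if the weights under-represent individuals whose scores have a comparatively high hazard. Theorem~\ref{thm:main} also yields the asymptotic conclusion of \citet{sesia}, uniformly in $n$.

\begin{corollary}\label{cor:asym}
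Let $\bar s=s_\alpha$, and let the models be trained on $N$ observations. Suppose that Assumption~\ref{ass:model} holds together with one of the following conditions, as $N\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item $\hat G\ge\gamma$ on $[0,s_\alpha]$ for a fixed $\gamma>0$, and $\E\sup_{s\le s_\alpha}|\hat G(s\mid X)-G(s\mid X)|\to0$.
\item The true quantile $q_\alpha$ satisfies $\P[T\ge q_\alpha(X)+t\mid X]\ge1-\alpha-b_0t$ for a constant $b_0$ and all $t>0$, and $\E|\hat q_\alpha(X)-q_\alpha(X)|\to0$.
\end{enumerate}
Then $\liminf_{N}\inf_n\P[T_{n+1}\ge\hat L(X_{n+1})]\ge1-\alpha$. Under (b), the coverage conditional on $X_{n+1}$ is also at least $1-\alpha-o_P(1)$.
\end{corollary}

Condition (b) is Assumption 3.2 of \citet{sesia}, and capping the LPB at $\hat q_\alpha$ is their device. Condition (a) uses a different metric from their censoring assumptions, but it requires no rate of convergence.

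\subsection{Tightness under Overlap}

An LPB can only be informative if some individuals are followed for long enough. Our upper bounds on coverage therefore use an overlap condition, imposed only up to the cap.

\begin{assumption}\label{ass:overlap}
The law of $U\mid X$ has no atoms and $\bar s<\infty$. For some $\gamma>0$, we have $W=1/\gamma$ and $\bar S(\bar s)\le1-\alpha-\gamma$, and each of $G(\bar s\mid x)$, $\hat G(\bar s\mid x)$, $S(\bar s\mid x)$ is at least $\gamma$ for all $x$.
\end{assumption}

Let $\Lambda(s\mid x)=-\log S(s\mid x)$. For independent $X,X'\sim P_X$, define the cross error
\[
\rho=\E\sup_{t\le\bar s}\Big|\int_0^t\{r(s,X')-r(s,X)\}\,d\{\Lambda(s\mid X)-s\}\Big|.
\]
Write $\|\cdot\|_\infty$ and $\|\cdot\|_{\rm V}$ for the uniform norm and the total variation on $[0,\bar s]$. Let $u_T$ and $v_T$ be the $L^2(P_X)$ norms of $\|\Lambda(\cdot\mid X)-\mathrm{id}\|_\infty$ and $\|\Lambda(\cdot\mid X)-\mathrm{id}\|_{\rm V}$. Define $u_C$ and $v_C$ in the same way from $r(\cdot,X)-1$. Integration by parts, in the form \eqref{eq:ibp} below, and the Cauchy--Schwarz inequality give
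\begin{equation}\label{eq:rho}
\rho\le8\min\{v_Tu_C,\ u_Tv_C\}.
\end{equation}
Thus either model may be the one measured through its hazard.

\begin{theorem}\label{thm:tight}
Under Assumptions~\ref{ass:model} and~\ref{ass:overlap}, the following hold for a constant $K=K(\alpha,\gamma)$.
\begin{enumerate}[label=(\roman*)]
\item $\big|\P[T_{n+1}\ge\hat L(X_{n+1})]-(1-\alpha)\big|\le K(\rho+1/n)$.
\item For any $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\big|\P[T_{n+1}\ge\hat L(X_{n+1})\mid\mathcal D]-(1-\alpha)\big|\le K\Big(\rho+\sqrt{\log(2/\delta)/n}\Big).
\]
\item Let $n\to\infty$ with $\alpha,\gamma,\bar s$ fixed, $u_T,u_C\to0$ and $\sqrt n\rho\to0$. Then
\[
\frac{\sqrt n}{\sigma_n}\Big(\P[T_{n+1}\ge\hat L(X_{n+1})\mid\mathcal D]-(1-\alpha)\Big)\overset{d}{\longrightarrow}\mathcal N(0,1),
\]
where $\sigma_n^2=(1-\alpha)^2\int_0^{s_\alpha}e^s\,\E[w(s,X)]\,ds$.
\end{enumerate}
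\end{theorem}

If either model is correct, then $\rho=0$ and the coverage lies in $[1-\alpha,\,1-\alpha+K/n]$. Part (ii) is a two-sided guarantee of the type \eqref{eq:known}. When both models are correct, $\sigma_n^2$ is the variance of the efficient influence function for the coverage of $\hat q_\alpha$, which is the variance attained by augmented weighting \citep{farina,mao}.

\subsection{Optimality}

Fix fitted models, an atomless $P_X$, and $\bar s\in(s_\alpha,\infty)$. Let $P_0$ be the law under which both models are correct. We assume that the fitted censoring hazard is bounded below and that the fitted weights are bounded above.

\begin{assumption}\label{ass:lower}
For some $h_0>0$ and all $x$, the function $e^{h_0s}\hat G(s\mid x)$ is nonincreasing on $[0,\bar s]$, and $\hat G(\bar s\mid x)\ge1/W$.
\end{assumption}

A lower bound must exclude useless rules, such as returning $\infty$ with probability $\alpha$ and $0$ otherwise. Let $L_n$ be any sequence of possibly randomized functions of $(\mathcal D,X_{n+1})$, which may use $P_X$ and the fitted models. We call it {\em informative} if it approaches the true quantile under $P_0$, in the sense that $\hat H(L_n\mid X_{n+1})\to s_\alpha$ in $P_0$-probability. Let $\beta_n=P_0[T_{n+1}\ge L_n]-(1-\alpha)$ be its overcoverage under $P_0$.

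\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass:lower}, let $L_n$ be informative and let $\eta_n,\eta_n'\to0$ be positive. With infima over laws satisfying Assumption~\ref{ass:model},
\begin{align*}
\text{(i)}\quad&\inf_{P:\ \eps_T\le\eta_n,\ \eps_C\le\eta_n'}P[T_{n+1}\ge L_n]\ \le\ 1-\alpha+\beta_n-(1-o(1))\,\eta_n\eta_n',\\
\text{(ii)}\quad&\inf_{P:\ u_T\le\eta_n,\ u_C\le\eta_n'}P[T_{n+1}\ge L_n]\ \le\ 1-\alpha+\beta_n-c\min\{\eta_n,\eta_n'\}
\end{align*}
for all large $n$, where $c=c(\alpha,\bar s,h_0)>0$.
\end{theorem}

Suppose $P_0$ satisfies Assumption~\ref{ass:overlap}. Then DR-CKM is informative, by \eqref{eq:tau} below, and $0\le\beta_n\le K/n$. By part (i), no informative method with $\beta_n=O(1/n)$ can improve the constant in Theorem~\ref{thm:main}(i).

Part (ii) rules out any guarantee of order $u_Tu_C+o(1)$ as $n\to\infty$. Its order is attained too: under Assumption~\ref{ass:overlap}, $v_T$ and $v_C$ are bounded, so \eqref{eq:rho} gives $\rho=O(\min\{u_T,u_C\})$. The laws in our proof have $S$ and $G$ uniformly close to those of $P_0$, so neither lower bound is caused by a lack of overlap.

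\section{Discussion}

Double robustness under right-censoring is compatible with the two usual properties of conformal inference: validity at every sample size and overcoverage of order $1/n$. A single method achieves them, and it has the optimal coverage deficit in both of the error classes of Theorem~\ref{thm:lower}.

Some limitations remain. Without overlap, DR-CKM keeps its guarantee but may stop early, since one very large weight can make \eqref{eq:check} fail. The error $\eps_T$ concerns hazards, so it need not be small for an interpolated step function; Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:tight} are more useful in that case. Our lower bounds treat the models as black boxes, and they leave room for methods that exploit smoothness in the covariates. Finally, this study is theoretical, and we have not compared the methods numerically.

\appendix
\section{Mathematical Proofs}

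\subsection{Auxiliary Theoretical Results}

We compare Algorithm~\ref{alg} with a {\em full run}, in which individual $n+1$ is censored or has an event just like the others. In both runs, ties are ordered by the same i.i.d.\ uniform labels. The full run treats all $n+1$ individuals symmetrically, and the notation below refers to it.

Let $b_j(s)=\I[V_j\ge s]/G(s\mid X_j)$. Define the oracle weight $a_j^\circ$ as $b_j(s)$ if $j$ is at risk and as $0$ otherwise. Let $A^\circ=\sum_ja_j^\circ$ and $r_j=r(s,X_j)$. Whenever a check passes, we have $a_j=r_ja_j^\circ$, $A>M$, and
\begin{equation}\label{eq:phi}
\phi:=\frac{1-\alpha}{Q(A-M)}\ \le\ \frac1{A+M-1}\ \le\ \frac1A.
\end{equation}
An update leaves $Q$ no smaller than $Q(A-M)/A$, so $Q\ge1-\alpha$ throughout.

Let $I_j=1$ if update \eqref{eq:update} is carried out for individual $j$, and $I_j=0$ otherwise. In any term multiplied by $I_j$, all quantities are evaluated just before that update. The update increases $(1-\alpha)/Q$ by $\phi a_j$. This ratio starts at $1-\alpha$ and never exceeds one, so
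\begin{equation}\label{eq:budget}
\sum_jI_j\,\phi\,a_j\le\alpha.
\end{equation}
Finally, define
\begin{equation}\label{eq:R}
R_j=I_j\,\phi\,(a_j^\circ A-a_jA^\circ)=I_j\,\phi\sum_{k\ne j}a_j^\circ a_k^\circ(r_k-r_j),
\end{equation}
and let $\theta_*$ be the final value of $1-(1-\alpha)/Q$.

\begin{lemma}\label{lem:key}
Under Assumption~\ref{ass:model}, if $G>0$ wherever $\hat G>0$ on $[0,\bar s]$, then
\[
\P[U_{n+1}<\tau]\ \le\ \alpha+\frac1{n+1}\E\sum_jR_j.
\]
Under Assumption~\ref{ass:overlap}, the two sides differ by at most $\alpha\gamma^{-2}/(n+1)+\gamma^{-1}\E\theta_*$.
\end{lemma}

\begin{proof}
{\em Step 1: symmetry.} Let $J$ indicate that $U_{n+1}\le\bar s$ and that Algorithm~\ref{alg} passes all checks at scores $s\le U_{n+1}$. Then $\I[U_{n+1}<\tau]\le J\le\I[U_{n+1}\le\tau]$, and $J$ does not involve $V_{n+1}$. If $J=1$, the test weight at $U_{n+1}$ is finite, so $G(U_{n+1}\mid X_{n+1})>0$. If also $V_{n+1}\ge U_{n+1}$, the two runs agree until the full run reaches the test event, so $I_{n+1}=1$. By conditional independence and symmetry,
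\begin{equation}\label{eq:sym}
\P[U_{n+1}<\tau]\le\E J=\E[J\,b_{n+1}(U_{n+1})]\le\frac1{n+1}\E\sum_jI_jb_j(U_j).
\end{equation}
If $U\mid X$ has no atoms, then almost surely $U_{n+1}$ differs from $\tau$ and from every other score, and both inequalities are equalities.

{\em Step 2: a supermartingale.} Condition on all the $X_j$, $U_j$ and labels. Renumber the individuals so that $U_1\le\dots\le U_{n+1}$, with ties in label order. Put $s_k=U_k\wedge\bar s$, and let $\mathcal G_k$ be generated by the indicators $\I[V_j\ge s]$ for all $j$ and all $s\le s_k$. The $V_j$ are independent with survival functions $G(\cdot\mid X_j)$. Hence each $(b_j(s_k))_k$ is a nonnegative $(\mathcal G_k)$-supermartingale with mean at most one. Under Assumption~\ref{ass:overlap}, it is a martingale with mean one.

Let $Q_k$ be the value of $Q$ after any updates for individuals $1,\dots,k-1$, and let $\theta_k=1-(1-\alpha)/Q_k\ge0$. Then $\theta_1=\alpha$, and both $I_k$ and $\theta_{k+1}$ are $\mathcal G_k$-measurable. Writing $b_j=b_j(s_k)$, we claim that
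\begin{equation}\label{eq:step}
I_kb_k+\theta_{k+1}\sum_{j>k}b_j-\theta_k\sum_{j\ge k}b_j
=R_k-I_k\,\phi\,a_k^\circ(M-a_k)-(1-I_k)\theta_kb_k.
\end{equation}
If $I_k=0$, this holds because $\theta_{k+1}=\theta_k$. If $I_k=1$, then $b_k=a_k^\circ$ and $\sum_{j\ge k}b_j=A^\circ$. By \eqref{eq:update}, the left side then equals
\begin{align*}
(1-\alpha)\Big(\frac{A^\circ}{Q_k}-\frac{A^\circ-a_k^\circ}{Q_{k+1}}\Big)
&=\phi\,\{A^\circ(A-M)-(A^\circ-a_k^\circ)(A-M+a_k)\}\\
&=\phi\,\{a_k^\circ A-a_kA^\circ-a_k^\circ(M-a_k)\},
\end{align*}
which proves the claim. By \eqref{eq:phi}, every term in \eqref{eq:step} is bounded by a multiple of $\sum_jb_j$, and so is integrable.

Now sum \eqref{eq:step} over $k$ and take expectations. The supermartingale property gives
\[
\E\Big[\theta_{k+1}\sum_{j>k}b_j(s_{k+1})\Big]\le\E\Big[\theta_{k+1}\sum_{j>k}b_j(s_k)\Big],\qquad
\E\Big[\theta_1\sum_jb_j(s_1)\Big]\le\alpha(n+1).
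\]
The sum therefore telescopes to
\[
\E\sum_kI_kb_k\le\alpha(n+1)+\E\sum_kR_k-\E\sum_kI_k\phi\,a_k^\circ(M-a_k)-\E\sum_k(1-I_k)\theta_kb_k,
\]
with equality under Assumption~\ref{ass:overlap}. The last two sums are nonnegative, so \eqref{eq:sym} gives the first assertion.

Under Assumption~\ref{ass:overlap}, $a_k^\circ(M-a_k)\le\gamma^{-2}a_k$, so the first of these two sums is at most $\alpha\gamma^{-2}$ by \eqref{eq:budget}. A nonzero term in the second occurs only after the run has ended, when $\theta_k=\theta_*$. That sum is thus at most $(n+1)\theta_*/\gamma$.
\end{proof}

Let $I(s)$ indicate that $s\le\bar s$ and that the full run passes all checks up to and including the first one at $s$. Evaluating at that check, put $\Psi_{jk}(s)=I(s)\,\phi\,a_j^\circ a_k^\circ$. Note that $\Psi_{jk}=\Psi_{kj}$.

\begin{lemma}\label{lem:comp}
In the setting of Lemma~\ref{lem:key}, if $U\mid X$ has no atoms, then
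\[
\E\sum_jR_j=\sum_{j\ne k}\E\int_0^{\bar s}\Psi_{jk}(s)\,(r_k-r_j)\,\Lambda(ds\mid X_j).
\]
\end{lemma}

\begin{proof}
There are almost surely no tied events, so $R_j=\sum_{k\ne j}h_{jk}(U_j)$ with $h_{jk}=\Psi_{jk}\cdot(r_k-r_j)$. By \eqref{eq:phi},
\[
|h_{jk}|=I\phi\,|a_j^\circ a_k-a_ja_k^\circ|\le a_j^\circ+a_k^\circ,
\]
and hence $\E|h_{jk}(U_j)|\le2$. We can write $h_{jk}(s)=\I[U_j\ge s]\,\tilde h(s)$, where $\tilde h$ is computed with $U_j$ replaced by $\infty$. The process $\tilde h$ is independent of $U_j$ given $X_j$. Therefore
\[
\E h_{jk}(U_j)=\E\int\tilde h(s)\,S(s\mid X_j)\,\Lambda(ds\mid X_j)=\E\int h_{jk}(s)\,\Lambda(ds\mid X_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inv}
If $Z_1,\dots,Z_{n-1}$ are i.i.d.\ in $[0,W]$ with mean $m>0$, then $\E[(W+\sum_{i<n}Z_i)^{-1}]\le1/(nm)$.
\end{lemma}

\begin{proof}
Let $Z_n$ be a further independent copy. By symmetry,
\[
m\,\E\frac1{W+\sum_{i<n}Z_i}=\E\frac{Z_n}{W+\sum_{i<n}Z_i}\le\E\frac{Z_n}{\sum_{i\le n}Z_i}\le\frac1n.\qedhere
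\]
\end{proof}

\subsection{Double Robustness of Algorithm~\ref{alg}}

\subsubsection{Non-asymptotic theory}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G>0$ wherever $\hat G>0$. Indeed, replace the true $G$ by $(1-t)G+t\hat G$, for $t\in(0,1)$. This changes the coverage by at most $nt$. It multiplies $G-\hat G$ and all differences $r(s,x)-r(s,x')$ by $1-t$. It multiplies $\bar r$ by at least $1-t$, and leaves the law of $(X,U)$ unchanged. Thus the hypothesis of (ii) is preserved, and neither $\Delta$ nor the error in (iii) increases. Letting $t\to0$ recovers the general case. By Lemma~\ref{lem:key}, it remains to bound $\E\sum_jR_j$.

(i) Write $\lambda_j=\lambda(s,X_j)$. Lemma~\ref{lem:comp} and the symmetry of $\Psi$ give
\[
\E\sum_jR_j=\frac12\sum_{j\ne k}\int_0^{\bar s}\E\big[\Psi_{jk}\,(r_k-r_j)(\lambda_j-\lambda_k)\big]\,ds.
\]
Fix $s$, and let $Z_i=\I[U_i\wedge V_i\ge s]\min\{w(s,X_i),W\}$. These variables are i.i.d.\ with mean $\bar S(s)\bar r(s)$. If this mean is zero, nobody is at risk and the integrand vanishes. Otherwise, since $a_j\ge1$ when $j$ is at risk and $M\ge W$, inequality \eqref{eq:phi} gives
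\[
0\le\Psi_{jk}\le\frac{a_j^\circ a_k^\circ}{W+\sum_{i\ne j,k}Z_i}.
\]
Here $a_j^\circ=\I[U_j\ge s]\,b_j(s)$ depends only on individual $j$, and $\E[a_j^\circ\mid X_j]\le S(s\mid X_j)$. The denominator is independent of individuals $j$ and $k$. Lemma~\ref{lem:inv} yields
\[
\E\big[\Psi_{jk}(r_k-r_j)(\lambda_j-\lambda_k)\big]\le\frac{\bar S(s)^2}{n\,\bar S(s)\,\bar r(s)}\,\E_s\big[\{(r'-r)(\lambda-\lambda')\}_+\big],
\]
where primes denote evaluation at $X'$. Summing over the $n(n+1)$ ordered pairs gives $\E\sum_jR_j\le(n+1)\Delta$.

By the Cauchy--Schwarz inequality, the last expectation in the display is at most $2(\Var_s[r]\Var_s[\lambda])^{1/2}$. A second application, in $s$, gives $\Delta\le\eps_T\eps_C$.

(ii) Every $R_j$ vanishes, by \eqref{eq:R}.

(iii) Let $\zeta_k=\sup_{s\le\bar s}|\hat G(s\mid X_k)-G(s\mid X_k)|$. The difference $1/\hat G-1/G$ is positive only if $G>\hat G\ge\gamma$, so $A-A^\circ\le\gamma^{-2}\sum_k\zeta_k$. Write $R_j=I_j\phi\{(a_j^\circ-a_j)A+a_j(A-A^\circ)\}$. Then \eqref{eq:phi} and \eqref{eq:budget} give
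\[
\sum_jR_j\le\sum_jI_j(a_j^\circ-a_j)_++\alpha\gamma^{-2}\sum_k\zeta_k.
\]
Finally, $\E[I_j(a_j^\circ-a_j)_+]\le\E[\I[U\le\bar s](1-r(U,X))_+]\le\gamma^{-1}\E\zeta_1$.
\end{proof}

\subsubsection{Asymptotic theory}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Under (a), average Theorem~\ref{thm:main}(iii) over the training data. Under (b), we argue as \citet{sesia} do. Since $\hat L\le\hat q_\alpha$, the coverage given $X_{n+1}$ and all the data is at least $1-\alpha-b_0|\hat q_\alpha(X_{n+1})-q_\alpha(X_{n+1})|$. Both conclusions follow by taking expectations and applying Markov's inequality.
\end{proof}

\subsection{Tightness of Algorithm~\ref{alg}}

Assumptions~\ref{ass:model} and~\ref{ass:overlap} hold throughout this subsection, so $M=W$. The constant $K=K(\alpha,\gamma)$ may change from line to line. We use two standard facts.

{\em Integration by parts.} If $\Psi$ and $\Gamma$ have bounded variation, and $\Gamma$ is right-continuous with $\Gamma(0)=0$, then
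\begin{equation}\label{eq:ibp}
\sup_{t\le\bar s}\Big|\int_0^t\Psi\,d\Gamma\Big|\le2(\|\Psi\|_\infty+\|\Psi\|_{\rm V})\,\|\Gamma\|_\infty.
\end{equation}

{\em Monotone processes.} Let $f_1,\dots,f_n$ be i.i.d.\ nondecreasing processes with values in $[0,K]$ and mean $\bar f$. With independent uniform variables $\omega_j$, we have $f_j(s)=K\,\P[K\omega_j\le f_j(s)\mid f_j]$, and these events are nested in $s$. Hence $n^{-1/2}\sum_j(f_j-\bar f)$ is a conditional expectation of a process distributed as $K\,\mathbb U_n(\bar f/K)$, where $\mathbb U_n$ is the uniform empirical process. By Jensen's inequality, it inherits the bounds for that process on the expected modulus of continuity and on exponential moments of the supremum. The latter follow from $\P[\sup|\mathbb U_n|>t]\le2e^{-2t^2}$ \citep{massart}.

\begin{lemma}\label{lem:rho}
$|\E\sum_jR_j|\le K(n+1)\rho$.
\end{lemma}

\begin{proof}
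Since $\sum_{j\ne k}\Psi_{jk}(r_k-r_j)=0$, we may replace $\Lambda(ds\mid X_j)$ by $d\{\Lambda(s\mid X_j)-s\}$ in Lemma~\ref{lem:comp}. Fix $j\ne k$, and let $B$ count the individuals $i\ne j,k$ with $U_i\wedge V_i\ge\bar s$. This count is independent of individuals $j$ and $k$. It is binomial with $n-1$ trials and success probability at least $\gamma^2$, so
\[
\E\frac1{(B+1)^2}\le\E\frac2{(B+1)(B+2)}\le\frac2{\gamma^4n(n+1)}.
\]
The function $\Psi_{jk}$ vanishes outside an initial interval. On that interval, it is the product of $1/(A-W)$ and the bounded monotone functions $(1-\alpha)/Q$, $1/G(\cdot\mid X_j)$ and $1/G(\cdot\mid X_k)$. There, \eqref{eq:check} gives $A-W\ge(1-\alpha)(B+1)$. Each $a_i$ rises and then drops to zero, so $\|A\|_{\rm V}\le2W(n+1)$. It follows that
\[
\|\Psi_{jk}\|_\infty+\|\Psi_{jk}\|_{\rm V}\le K(n+1)/(B+1)^2.
\]
By \eqref{eq:ibp} and independence, the $(j,k)$ term is at most $K\rho/n$ in absolute value. Summing over pairs completes the proof.
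\end{proof}

For $j\le n$, write $a_j(s)=\I[U_j\wedge V_j\ge s]\,w(s,X_j)$, and set
\[
A_n(s)=\sum_{j\le n}a_j(s),\qquad D_n(t)=\sum_{j\le n}a_j(U_j)\,\I[U_j\le t].
\]
Their means are $n\bar a$ and $n\bar d$, where $\bar a=\E[Sr]\ge\gamma^2$ and $\bar d(t)=\E\int_0^tSr\,d\Lambda$. Define
\[
\hat\Lambda=\int\frac{dD_n}{A_n},\qquad\Lambda^*=\int\frac{d\bar d}{\bar a},\qquad\bar\Lambda=-\log\bar S,\qquad
\xi=\Big\|\frac{A_n}n-\bar a\Big\|_\infty+\Big\|\frac{D_n}n-\bar d\Big\|_\infty.
\]
Let $\tau(x)$ be the threshold of Algorithm~\ref{alg} when $X_{n+1}=x$.

\begin{lemma}\label{lem:conc}
We have $\P[\xi>t]\le Ke^{-nt^2/K}$ and $\|\Lambda^*-\bar\Lambda\|_\infty\le K\rho$. Moreover, there is $c_0=c_0(\alpha,\gamma)>0$ such that, on the event $\Omega=\{\xi+\rho+1/n\le c_0\}$, we have $A_n\ge\gamma^2n/2$, $\theta_*\le K/n$, and
\begin{equation}\label{eq:tau}
\sup_x|\hat\Lambda(\tau(x))-s_\alpha|\le K/n,\qquad\sup_x|\bar\Lambda(\tau(x))-s_\alpha|\le K(\xi+\rho+1/n).
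\end{equation}
\end{lemma}

\begin{proof}
Each summand of $D_n$ is nondecreasing with values in $[0,W]$, and each $a_j$ is a difference of two such processes. This gives the tail bound.

Next, $d\bar\Lambda=\E[S\,d\Lambda]/\bar S$ and $\E[SS'(r-r')]=0$, so
\[
\Lambda^*(t)-\bar\Lambda(t)=\E\int_0^t\frac{SS'}{\bar a\,\bar S}\,(r-r')\,d\{\Lambda(s\mid X)-s\}.
\]
The fraction has uniform norm and total variation at most $K$. Thus \eqref{eq:ibp} bounds the right side by $K\rho$.

Now work on $\Omega$, with $c_0$ small. Then $A_n\ge\gamma^2n/2$, and by \eqref{eq:ibp},
\[
\hat\Lambda-\Lambda^*=\int\Big(\frac1{A_n}-\frac1{n\bar a}\Big)dD_n+\int\frac1{\bar a}\,d\Big(\frac{D_n}n-\bar d\Big)
\]
has uniform norm at most $K\xi$. In either run, $|A-A_n|\le W$. A calibration event therefore increases $-\log Q$ by $a_j/A_n+O(n^{-2})$, and the test event, if there is one, increases it by $O(1/n)$. Hence $|\log Q+\hat\Lambda|\le K/n$ until the run ends.

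If no check failed, then $Q\ge1-\alpha$ would give $\bar\Lambda(\bar s)\le s_\alpha+Kc_0$. For small $c_0$, this contradicts $\bar\Lambda(\bar s)\ge s_\alpha+\gamma$. So a check fails, and by \eqref{eq:check} the final value of $Q$ lies between $1-\alpha$ and $(1-\alpha)(1+K/n)$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
(i) We have $\P[\Omega^c]\le K(\rho+1/n)$. This is trivial if $\rho+1/n>c_0/2$, and otherwise follows from the tail bound for $\xi$. Thus $\E\theta_*\le K(\rho+1/n)$, and Lemmas~\ref{lem:key} and~\ref{lem:rho} give the result.

(ii) The coverage given $\mathcal D$ lies between $\bar S(\sup_x\tau(x))$ and $\bar S(\inf_x\tau(x))$. By \eqref{eq:tau}, it is within $K(\xi+\rho+1/n)$ of $1-\alpha$ on $\Omega$. The same bound is trivial outside $\Omega$. The tail bound for $\xi$ gives the result.

(iii) Here constants may also depend on $\bar s$. We have $\P[\Omega]\to1$. By \eqref{eq:ibp}, $\|\Lambda^*-\mathrm{id}\|_\infty\le Ku_T$, so \eqref{eq:tau} gives $\sup_x|\tau(x)-s_\alpha|\to0$ in probability. Write $\Lambda_j=\Lambda(\cdot\mid X_j)$, and decompose
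\[
\hat\Lambda-\Lambda^*=\int\frac{dZ_n}{A_n}+\int\frac{dY_n}{A_n},\qquad
Z_n=D_n-\sum_{j\le n}\int a_j\,d\Lambda_j,\qquad Y_n=\sum_{j\le n}\int a_j\,d(\Lambda_j-\Lambda^*).
\]

The summands of $Y_n(t)$ are centered, and by \eqref{eq:ibp} their second moments are $O(u_T^2)$. Hence $Y_n(t)=o_P(\sqrt n)$ for each $t$. Also, $Y_n$ is a difference of two sums of bounded nondecreasing processes with the same mean $\bar d$, and $|\bar d(t)-\bar d(t')|\le K(|t-t'|+u_T)$. The comparison with $\mathbb U_n$ shows that $Y_n/\sqrt n$ is asymptotically equicontinuous, so $\|Y_n\|_\infty=o_P(\sqrt n)$. On $\Omega$, the function $n/A_n$ has uniform norm and variation at most $K$. By \eqref{eq:ibp}, the second integral is therefore uniformly $o_P(n^{-1/2})$.

In the first integral, replace $A_n$ by $\max\{A_n,\gamma^2n/2\}$, which changes nothing on $\Omega$. Consider the filtration that contains all $(X_j,V_j)$ initially and reveals the $U_j$ as they occur. In this filtration, $\sqrt n$ times the integral is a martingale with jumps $O(n^{-1/2})$. Since $A_n(s)/n\to e^{-s}$ uniformly in probability, the law of large numbers shows that its predictable variation at $t$ is
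\[
\E\int_0^te^{2s}a_1(s)^2\,d\Lambda_1(s)+o_P(1)=\int_0^te^s\,\E[w(s,X)]\,ds+o_P(1).
\]
The equality uses \eqref{eq:ibp}, the identity $\E[a_1^2]=\E[Srw]$, and $u_T,u_C\to0$.

The deterministic functions on the right are uniformly Lipschitz, so every subsequence has a further subsequence along which they converge. A sequence of martingales with uniformly vanishing jumps, whose predictable variations converge in probability to a continuous deterministic function, converges to a continuous Gaussian martingale with that variance \citep{rebolledo}. Hence $\sqrt n(\hat\Lambda-\Lambda^*)$ is asymptotically equicontinuous, and $(1-\alpha)\sqrt n(\hat\Lambda-\Lambda^*)(s_\alpha)/\sigma_n\to\mathcal N(0,1)$ in distribution. Lemma~\ref{lem:conc} and $\sqrt n\rho\to0$ now give, uniformly in $x$,
\[
\bar\Lambda(\tau(x))=s_\alpha-(\hat\Lambda-\Lambda^*)(s_\alpha)+o_P(n^{-1/2}).
\]
The result follows from $\bar S=e^{-\bar\Lambda}$ and the bounds on the coverage used in (ii).
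\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $f,g$ be Lipschitz functions on $[0,\infty)$ that vanish at $0$ and are constant after $\bar s$. Put $y=f+g$, and suppose that $|y|\le1/2$, $|f'|\le h_0/2$ and $|g'|\le1/2$. Define
\[
r_\pm(s)=\exp\Big(\pm\int_0^s\frac{df}{1\pm y}\Big),\qquad
p_\pm(s)=\exp\Big(\pm\int_0^s\frac{dg}{1\pm y}\Big).
\]
The bounds on the derivatives ensure that $S_\pm(s)=e^{-s}p_\pm(s)$ and $G_\pm(s\mid x)=\hat G(s\mid x)\,r_\pm(s)$ are survival functions. Moreover, $p_\pm r_\pm=1\pm y$, and hence $p_\pm'=\pm g'/r_\pm$. Therefore
\begin{equation}\label{eq:kappa}
\kappa(s):=1-\frac{p_+(s)+p_-(s)}2=\frac12\int_0^s\Big(\frac1{r_-}-\frac1{r_+}\Big)dg.
\end{equation}
Let $\mathcal P$ be the set of laws satisfying Assumption~\ref{ass:model}, with covariate law $P_X$, for which $(S,G)$ equals either $(S_+,G_+)$ or $(S_-,G_-)$ at each $x$.

\begin{lemma}\label{lem:mix}
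For any LPB $L_n$, with $\tau_n=\hat H(L_n\mid X_{n+1})$,
\[
\inf_{P\in\mathcal P}P[T_{n+1}\ge L_n]\le1-\alpha+\beta_n-\E_{P_0}[e^{-\tau_n}\kappa(\tau_n)].
\]
\end{lemma}

\begin{proof}
Under $(S_\pm,G_\pm)$, the probability that $U\wedge V\ge s$ is $e^{-s}\hat G\cdot(1\pm y)$. The sub-density of observed events is $-G_\pm S_\pm'=e^{-s}\hat G\cdot(1\pm y\mp g')$. Averaged over the two signs, both equal $e^{-s}\hat G$, their value under $P_0$. These two functions determine the law of $(U\wedge V,E)$ given $X$.

Partition the covariate space into $m$ cells of equal probability, and give each cell an independent uniform sign. This defines a random element of $\mathcal P$. With probability at least $1-(n+1)^2/m$, the $n+1$ covariate vectors fall in distinct cells. Given such covariates, their signs are independent. The calibration data then have the same conditional law as under $P_0$, and $U_{n+1}$ is independent of them with survival function $e^{-s}(1-\kappa(s))$.

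The average coverage is thus at most $\E_{P_0}[e^{-\tau_n}(1-\kappa(\tau_n))]+(n+1)^2/m$. Let $m\to\infty$, and note that $\E_{P_0}[e^{-\tau_n}]=1-\alpha+\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Fix $0<\ell<\min\{1,s_\alpha\}$. Take a smooth $\psi\ge0$ supported in $(s_\alpha-\ell,s_\alpha)$, with $\int\psi^2e^{-s}ds=1$. Put $\delta=(1-\ell)\eta_n$ and $\delta'=(1-\ell)\eta_n'$, and choose
\[
g(s)=\delta\int_0^s\psi,\qquad f(s)=\delta'\psi(s).
\]
These functions are admissible for large $n$. Uniformly in $s$, we have $y=o(1)$ and $p_\pm=1+o(1)$. Also $r_\pm=1\pm\delta'\psi+o(\delta')$, and the hazard of $S_\pm$ is $1\mp\delta\psi+o(\delta)$. Every law in $\mathcal P$ therefore has $\bar S(s)=e^{-s}(1+o(1))$ and $\bar r=1+o(1)$. For large $n$, it follows that
\[
\eps_T\le\delta(1+o(1))\le\eta_n,\qquad\eps_C\le\delta'(1+o(1))\le\eta_n'.
\]
By \eqref{eq:kappa}, $\kappa(s)=\delta\delta'\{\int_0^s\psi^2+o(1)\}$ uniformly in $s$. Since $L_n$ is informative,
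\[
\E_{P_0}[e^{-\tau_n}\kappa(\tau_n)]=\delta\delta'\Big\{e^{-s_\alpha}\int\psi^2+o(1)\Big\}\ge(1-\ell)^2\{e^{-\ell}-o(1)\}\,\eta_n\eta_n'.
\]
As $\ell$ can be arbitrarily small, Lemma~\ref{lem:mix} gives the result.

(ii) Let $c_1=\min\{1,h_0\}/2$. For small $\delta>0$, put $\omega=c_1/\delta$ and choose, on $[0,\bar s]$,
\[
f(s)=\delta(\cos\omega s-1),\qquad g(s)=\delta\sin\omega s.
\]
These functions are admissible, with $|y|\le3\delta$ and total variations at most $c_1\bar s$. Expanding $1/(1\pm y)$ gives, uniformly in $s$,
\[
\log r_\pm=\pm f-\int y\,df+O(\delta^2),\qquad\log p_\pm=\pm g-\int y\,dg+O(\delta^2),
\]
where both integrals are $O(\delta)$. Hence $u_T,u_C\le K_1\delta$ throughout $\mathcal P$, for some $K_1=K_1(\bar s,h_0)$. The same expansion gives $(1/r_--1/r_+)/2=f+O(\delta^2)$. By \eqref{eq:kappa},
\[
\kappa(s)=\int_0^sf\,dg+O(\delta^2)=\tfrac12c_1\delta\,(s\wedge\bar s)+O(\delta^2).
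\]
Take $\delta=\min\{\eta_n,\eta_n'\}/K_1$. Since $L_n$ is informative,
\[
\E_{P_0}[e^{-\tau_n}\kappa(\tau_n)]=\delta\{\tfrac12c_1(1-\alpha)s_\alpha+o(1)\},
\]
and Lemma~\ref{lem:mix} completes the proof.
\end{proof}

\end{document}
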